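# The effective diffusion constant in a dense medium of random scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Langevin tracer at inverse temperature $\beta$ in the quenched potential of Poisson distributed scatterers of density $\rho$, in dimension $D\ge2$. For a smooth, finite range scatterer potential $V$ of one sign we prove that

$$\ln\kappa_e=\ln\kappa_G-\rho\int\left(e^{-\beta V}-1+\beta V-\tfrac12\beta^2V^2\right)+O(\beta),$$

where $\kappa_e$ is the effective diffusion constant and $\kappa_G$ is its value in the Gaussian potential with the same covariance. The error is uniform over all densities and temperatures, and its order is optimal at high temperature. In two dimensions this gives $\kappa_e$ explicitly, up to a factor bounded independently of the density. In every dimension $D\geq2$ it shows that the Gaussian approximation holds at high density if and only if $\rho\beta^3\to0$. We also find the exact exponential decay rate of $\kappa_e$ with density, which differs from the renormalisation group prediction.

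## 1. Introduction

Ions in a porous solid and carriers in a doped material move through a landscape produced by many frozen impurities. On large scales the motion is usually diffusive, and one would like to deduce the effective diffusion constant $\kappa_e$ from the potential $V$ of one impurity. Since the potential at a point is a sum of many contributions, it is often replaced by a Gaussian field, for which good approximation schemes exist [1].

Dean, Drummond, Horgan and Lefèvre [2] examined this replacement for independent scatterers. They showed diagrammatically that it is justified when $\beta\to0$ with $\rho\beta^2$ fixed. They also computed $\kappa_e$ to first order in $\rho$ and exponentiated the result by a self-similar renormalisation group (RG) argument. The RG formula agrees with the exact solutions in one dimension and for a neutral mixture of charges in two dimensions [3]. Their simulations found it more accurate for attractive than for repulsive scatterers. Related schemes for other non-Gaussian potentials appear in [4].

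The density expansion has since been made rigorous to all orders for uniformly elliptic media by Duerinckx and Gloria [5], partly using ideas from [6]. These results do not describe the dense medium, whose contrast diverges with $\rho$. There the critical path argument of Ambegaokar, Halperin and Langer [7], developed mathematically by Kozlov [8], relates the leading exponential behaviour to a percolation level. Lachièze-Rey and Muirhead [9] obtained asymptotics for that level by coupling the scatterer potential to a Gaussian field on large bounded domains. To our knowledge, no earlier result determines $\kappa_e$ for one species of scatterer in $D\ge2$ to within a factor independent of the density.

In this paper we obtain such a result, at every temperature. We first control the weak disorder expansion. We then truncate the potential at a fixed number of standard deviations and compare it with the truncated Gaussian field, uniformly in the volume. This step pays for each local change of the disorder with a small shift of the potential, an idea from percolation theory [10, 11]. Finally we show that the truncation has an exponentially small effect on transport. Three auxiliary results are derived in the appendices.

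## 2. The model

The tracer obeys

$$dX_t=\sqrt{2\kappa}\,dB_t-\kappa\beta\nabla\phi(X_t)\,dt,\qquad \phi(x)=\sum_nV(x-x_n),\tag{1}$$

where the $x_n$ form a Poisson process of density $\rho$ in $\mathbb R^D$. Its mean squared displacement grows as $2D\kappa_et$. Unless stated otherwise, $D\ge2$ and $V$ is smooth, radial, compactly supported, not identically zero, and either nonnegative or nonpositive.

We choose the unit of length so that $|V|\ge v_0>0$ on some cube of side 4, and an integer $R$ such that $V$ is supported in $(-R,R)^D$. The disorder average is $\mathbb E$. Constants $c,C$ and those implied by $O(\cdot)$ depend only on $V$ and $D$.

For a positive stationary field $a$ and the cube $U=(0,L)^D$, set

$$\mathcal E[a]=\min_{u-x_1\in H^1_0(U)}\int_Ua|\nabla u|^2,\qquad \sigma[a]=\lim_{L\to\infty}L^{-D}\,\mathbb E\,\mathcal E[a].\tag{2}$$

By subadditivity the limit exists and equals the infimum over $L$. The effective permeability $\sigma[a]$ is increasing and homogeneous of degree one in $a$, and it lies between $(\mathbb Ea^{-1})^{-1}$ and $\mathbb Ea$ [12].

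When $a$ and $a^{-1}$ have all moments, the diffusion generated by $\nabla\cdot a\nabla$ homogenises, with diffusivity $\sigma[a]$ [13]. A time change [2] then gives the standard relation

$$\kappa_e=\kappa\,\frac{\sigma[e^{-\beta\phi}]}{\mathbb E\,e^{-\beta\phi(0)}}.\tag{3}$$

For discontinuous $V$ we take (3) as the definition of $\kappa_e$.

Let $W$ be white noise, and write

$$\varepsilon=\rho^{-1/2},\qquad s=\beta\sqrt\rho,\qquad f=\varepsilon\Big(\phi-\rho\int V\Big),\qquad g=V*W.\tag{4}$$

The fields $f$ and $g$ have the same covariance, and $\beta=\varepsilon s$. Put $\sigma_S=\sigma[e^{-sf}]$ and $\sigma_G=\sigma[e^{-sg}]$. Let $\kappa_G$ be the diffusion constant in the potential $\sqrt\rho\,g$. Evaluating the denominator in (3) gives

$$\frac{\kappa_e}\kappa=\sigma_S\,e^{-\rho\int(e^{-\beta V}-1+\beta V)},\qquad \frac{\kappa_G}\kappa=\sigma_G\,e^{-\frac12\rho\beta^2\int V^2}.\tag{5}$$

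Hence

$$\kappa_e=\kappa_G\,e^{-\Gamma+\Psi},\qquad \Gamma=\rho\int\left(e^{-\beta V}-1+\beta V-\tfrac12\beta^2V^2\right),\qquad\Psi=\ln\frac{\sigma_S}{\sigma_G}.\tag{6}$$

**Theorem.** *For all $\rho>0$ and $\beta>0$,*

$$|\Psi|\le C\beta.\tag{7}$$

*There is also $\beta_0>0$ such that, for $\beta\le\beta_0$,*

$$|\Psi|\le C\rho\beta^3,\qquad\text{and}\qquad \Psi=\rho\beta^3\big(\gamma_0+O(\beta+s^2)\big)\quad\text{if } s\le1.\tag{8}$$

*Here, with $\bar V(x)$ the average of $V$ over the centred ball of radius $|x|$,*

$$\gamma_0=\Big(\frac{D-1}{D^2}-\frac16\Big)\int V^3-\frac{D-1}{D^2}\int V(V-\bar V)^2.\tag{9}$$

In two dimensions duality gives $\sigma_G=1$ [14, 3]. (Apply it to the symmetrically truncated field and use (B.2).) The theorem therefore yields

$$\kappa_e=\kappa\exp\left(-\rho\int\big(e^{-\beta V}-1+\beta V\big)+O(\beta)\right)\qquad(D=2),\tag{10}$$

uniformly in $\rho$ and $\beta$.

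The order of the error in (7) is optimal at high temperature. For $V$ close to a soft sphere the last integral in (9) is small, and $(D-1)/D^2\ne1/6$ for every integer $D$, so $\gamma_0\neq0$. Fixing a small $s$ in (8) then gives $|\Psi|\ge c\beta$ as $\beta\to0$.

The restriction $D\ge2$ is necessary. In one dimension $\sigma$ is the harmonic mean, and $\Psi=-\rho\int(e^{\beta V}-1-\beta V-\frac12\beta^2V^2)$ is unbounded in $\rho$.

## 3. Weak disorder expansion

Fix $L$ and a positive continuous $a$ on $\bar U$. Let $J=\nabla u$ be the gradient of the minimiser in (2), and let

$$\mu(S)=\int_{S\cap U}a|J|^2$$

be the energy dissipated in $S$. Write $(v,w)=\int_Ua\,v\cdot w$, with Hilbert norm $\|\cdot\|$. Let $P$ be the orthogonal projection onto $\nabla H^1_0(U)$, so that $PJ=0$.

If $a$ is replaced by $a(1+b)$ with $|b|\le1/4$, the new gradient satisfies $J'=J-PbJ'$. Thus

$$\mathcal E[a(1+b)]=\mathcal E[a]+(J,T(b)J),\qquad T(b)=b(1+Pb)^{-1}.\tag{11}$$

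This formula continues $\mathcal E$ analytically to complex $b$. The operator $T(b)$ is symmetric, has norm at most $1/3$, and is unchanged by multiplication on either side by the indicator of the support of $b$.

Let $V_x=V(\cdot-x)$ and $B_x=x+[-R,R]^D$. Define the difference operator

$$\delta_x^z\mathcal E[a]=\mathcal E[ae^{-zV_x}]-\mathcal E[a].$$

Choose $z_0>0$ so that $|e^{-zV_x-wV_y}-1|\le1/4$ whenever $|z|,|w|\le z_0$. For such $z$ and $w$ we claim

$$\Big|\int\delta_x^z\mathcal E\,dx\Big|\le C\mathcal E,\qquad \Big|\iint\delta_x^z\delta_y^w\mathcal E\,dx\,dy\Big|\le C\mathcal E.\tag{12}$$

These are weighted versions of the energy estimates of [5].

The first bound follows from $|\delta_x^z\mathcal E|\le\mu(B_x)$. In the second, a pair for which $B_x$ meets $B_y$ contributes at most $\mu(B_x)+\mu(B_y)$, and the integral over such pairs is at most $C\mathcal E$.

For a disjoint pair put $T_x=T(e^{-zV_x}-1)$ and $T_y=T(e^{-wV_y}-1)$. Regrouping the Neumann series in (11) expresses the joint $T$ as a sum of alternating products $\pm T_xPT_yPT_x\cdots$, starting from either scatterer. The mixed difference retains the products with $k\ge2$ factors $T$.

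The terms with $k=2$ give $-2(T_xJ,PT_yJ)$. Their integral over all pairs is at most $C\mathcal E$ in modulus, because

$$\Big\|\int T_xJ\,dx\Big\|^2\le C\int\|T_xJ\|^2dx\le C\mathcal E,$$

and likewise for $T_y$. Removing the overlapping pairs costs another $C\mathcal E$.

Each of the two terms of length $k\ge3$ is bounded by

$$3^{2-k}\big(\|1_{B_y}PT_xJ\|^2+\|1_{B_x}PT_yJ\|^2\big).$$

Since $\int\|1_{B_y}PT_xJ\|^2dy\le C\mu(B_x)$, integration and summation over $k$ complete the proof of (12).

Now let $a=e^{-\beta\psi}$, where $\psi$ is the sum of a centred scatterer potential of density $p$ and an independent copy of $\sqrt q\,g$. The potential has independent increments in $p$ and in $q$. On averages, $\partial_p$ and $\partial_q$ therefore act through the commuting generators

$$\mathcal L_S=\int dx\,\big(\delta_x^\beta-\beta\,\partial_z\delta_x^z|_{z=0}\big),\qquad \mathcal L_G=\frac{\beta^2}2\int dx\,\partial_z^2\delta_x^z|_{z=0}.$$

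Differentiation under the average is legitimate at finite $L$: by (11), the derivatives of $\mathcal E$ with respect to $\ln a$ are bounded by multiples of $\int_Ua$, which has all moments.

Put $\mathcal L=\mathcal L_S-\mathcal L_G$ and $\mathcal L_3=\frac16\int dx\,\partial_z^3\delta^z_x|_{z=0}$, and take $\beta\le\beta_0=z_0/2$. By Cauchy's formula, each of

$$\beta^{-2}\mathcal L_G,\qquad\mathcal L_3,\qquad\beta^{-3}\mathcal L,\qquad\beta^{-4}(\mathcal L-\beta^3\mathcal L_3)$$

is an integral of $\int dx\,\delta_x^z$ against a complex measure of bounded variation on $|z|=z_0$, uniformly in $\beta$. By (12), any one of these operators, or any product of two, maps $\mathcal E$ to a quantity bounded by $C\mathcal E$.

Let $H(t)=\mathbb E\mathcal E$ at $p=t\rho$, $q=(1-t)\rho$. Then $H'=\rho\,\mathbb E\mathcal L\mathcal E$ and $H''=\rho^2\,\mathbb E\mathcal L^2\mathcal E$, so

$$|(\ln H)'|\le C\rho\beta^3,\qquad|(\ln H)''|\le C\rho^2\beta^6.$$

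The first bound gives $|\Psi|\le C\rho\beta^3$. To use the second, define

$$\gamma_L(s)=\frac{\mathbb E\,\mathcal L_3\mathcal E[e^{-sg}]}{\mathbb E\,\mathcal E[e^{-sg}]},\qquad\gamma(s)=\limsup_{L\to\infty}\gamma_L(s).$$

Taylor's formula at $t=0$ gives, for every density and every $\beta\le\beta_0$,

$$\Psi=\varepsilon s^3\gamma(s)+O\big(\varepsilon^2(s^4+s^6)\big).\tag{13}$$

The same operator bounds give $|d\gamma_L/d(s^2)|\le C$, so $\gamma(s)=\gamma(0)+O(s^2)$.

It remains to evaluate $\gamma(0)$, for which $a=1$ and $J=e_1$. Far from $\partial U$ the projection $P$ converges strongly to the whole space projection, and the boundary layer is negligible by (11). Thus $\gamma(0)$ is the coefficient of $z^3$ in

$$\int b-\frac1D\int b^2+\int b\,|P(be_1)|^2,\qquad b=e^{-zV}-1.$$

We have $P(Ve_1)=\nabla\partial_1\varphi$, where $\Delta\varphi=V$. The Hessian of $\varphi$ has trace $V$, and its radial and tangential eigenvalues differ by $V-\bar V$. Its squared norm is therefore $[V^2+(D-1)(V-\bar V)^2]/D$. Averaging over directions gives $\gamma(0)=\gamma_0$, which proves (8).

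## 4. Comparison of the truncated potentials

The bound $C\rho\beta^3$ exceeds (7) by the factor $s^2$, so strong disorder needs a different argument. Write $[h]_M=\max(-M,\min(h,M))$. In this section constants may also depend on $M$.

**Lemma 1.** *For each $M>0$ there are $K$ and $\rho_0$ with the following property. Let $Y\subset\mathbb R^D$ be any finite set, and let $A$ be an increasing Borel event of the values $[h(y)]_M$, $y\in Y$. Then, for $\rho\ge\rho_0$,*

$$\mathbb P(f\in A)\le\mathbb P(g+K\varepsilon\in A),\qquad\mathbb P(g\in A)\le\mathbb P(f+K\varepsilon\in A).\tag{14}$$

Reversing signs and taking complements if necessary, we may assume $V\ge0$. Divide space into unit cells. For a cell $Q$, let $f_Q$ and $g_Q$ be the contributions to $f$ and $g$ from the noise in $Q$. Let $Q^k$ be the closed cube of points within sup distance $kR$ of $Q$. Noise in $Q^k$ affects the field only in $Q^{k+1}$, and the field in $Q^k$ depends only on the noise in $Q^{k+1}$.

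A *hybrid* field is a sum $h=\sum_Qh_Q$ of independent terms, with $h_Q=f_Q$ or $g_Q$ according to a deterministic rule. Suppose that the hybrids $h$ and $h'$ differ only in the type of one cell $Q$, and let $\xi$ be a deterministic function with $|\xi|\le1$. We shall prove

$$\mathbb P(h'+\xi\in A)\le\mathbb P(h+\xi+K_0\varepsilon1_{Q^5}\in A).\tag{15}$$

This implies the lemma. Only finitely many cells affect $Y$, and we change their types one at a time. Each point lies in a bounded number of cubes $Q^5$, so the accumulated shift is at most $K\varepsilon$. This is at most 1 for large $\rho_0$.

Let $A^\pm$ be the event that $A$ occurs after the field in $Q^3$ is reset to $\pm M$. Then $A^-\subset A\subset A^+$. We call $Q^3$ *pivotal* when $A^+\setminus A^-$ occurs, and put

$$p_{\rm piv}=\mathbb P(h+\xi\in A^+\setminus A^-).$$

Pivotality depends only on the noise outside $Q^2$.

**The cost of changing one cell.** For bounded $w$ supported in $Q^1$ set

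$$F(w)=\mathbb P(h-h_Q+w+\xi\in A).$$

Modify the noise in each cell of $Q^2$ other than $Q$. In a Poisson cell add one uniformly placed scatterer, and in a Gaussian cell add the constant $\varepsilon$ to the white noise. Each modification changes the law by at most $\varepsilon$ in total variation. For a Poisson cell this is because the likelihood ratio is the number of points divided by $\rho$.

The field increases everywhere. On $Q^1$ it increases by at least $v_0\varepsilon$, since by our choice of units every point $y$ has at least two cells on which $V(y-\cdot)\ge v_0$.

Conditionally on the noise outside $Q^2$, the modification can affect $A$ only when $Q^3$ is pivotal. Hence

$$F(w+v_0\varepsilon1_{Q^1})\le F(w)+C\varepsilon p_{\rm piv}.$$

By iteration and monotonicity,

$$|F(w)-F(w')|\le Cp_{\rm piv}\,(\|w-w'\|_\infty+\varepsilon).$$

The single cell estimate (A.1) now gives

$$|\mathbb P(h'+\xi\in A)-\mathbb P(h+\xi\in A)|\le C\varepsilon p_{\rm piv}.\tag{16}$$

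**The probability of being pivotal.** Let $\mathcal F$ denote the noise outside $Q^4$, and put $p_0=\mathbb P(h+\xi\in A\mid\mathcal F)$. Consider the events

$$S^\pm=\{\pm h\ge M+1\text{ throughout }Q^3\},$$

which are independent of $\mathcal F$.

Both have probability at least $c>0$ when $\rho_0$ is large. Indeed, for the purely Gaussian field the event with $M+2$ in place of $M+1$ has positive probability, by a constant Cameron–Martin shift of the noise in $Q^4$. For a hybrid, apply (A.1) in each cell of $Q^4$ to the Lipschitz function $\min\{1,(\inf_{Q^3}(\pm h)-M-1)_+\}$.

Since $V\ge0$, increasing events of the field are positively correlated. For Poisson cells this is the Harris–FKG inequality [15], and for Gaussian cells it is Pitt's theorem for nonnegative covariances [16]. The property passes to independent sums and to monotone limits of events.

On $S^+$ the events $A^+$ and $A$ coincide for $h+\xi$. Therefore

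$$c\,\mathbb P(h+\xi\in A^+\mid\mathcal F)\le\mathbb P(\{h+\xi\in A^+\}\cap S^+\mid\mathcal F)\le p_0.$$

In the same way $S^-$ gives $c\,\mathbb P(h+\xi\notin A^-\mid\mathcal F)\le1-p_0$. It follows that

$$p_{\rm piv}\le C\,\mathbb E[p_0(1-p_0)].\tag{17}$$

**The gain from a shift.** Put $c_1=\max(\|V\|_\infty,\|V\|_2)$ and

$$p_k=\mathbb P(h+\xi+kc_1\varepsilon1_{Q^5}\in A\mid\mathcal F).$$

We claim that

$$p_{k+1}-p_k\ge c\,\varepsilon\,p_k(1-p_k).\tag{18}$$

Let $I\le I'$ be the indicators of the events defining $p_k$ and $p_{k+1}$. Given $\mathcal F$, they depend on the Poisson points $\eta$ and the white noise $W$ inside $Q^4$.

First fix $\eta$. A change of $W$ in $Q^4$ of $L^2$ norm at most $\varepsilon$ moves the field by at most $c_1\varepsilon1_{Q^5}$. With $\Phi$ the standard normal distribution function and $q=\mathbb E_WI$, Gaussian isoperimetry [17] gives

$$\mathbb E_WI'\ge\Phi(\Phi^{-1}(q)+\varepsilon)\ge q+c\varepsilon q(1-q).$$

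Thus $\operatorname{Var}_WI\le C\varepsilon^{-1}\mathbb E_W(I'-I)$.

Next fix $W$. We need a Poisson analogue of Margulis' isoperimetric inequality [18]. Let $\mathsf d_xI$ be the change in $I$ on adding a point at $x$, so that $0\le\mathsf d_xI\le I'-I$. The covariance identity for Poisson processes [15, chapter 20] reads

$$\operatorname{Var}_\eta I=\int_0^1dt\;\mathbb E\int\rho\,dx\;\mathsf d_xI(\eta)\;\mathbb E\big[\mathsf d_xI(\eta_t+\eta')\mid\eta_t\big].$$

Here $\eta_t$ retains each point of $\eta$ with probability $t$, and $\eta'$ is an independent Poisson process of density $(1-t)\rho$ on the same cells.

Let $N'$ be the number of points of $\eta'$. Mecke's formula and the Cauchy–Schwarz inequality give

$$\int\rho\,dx\;\mathbb E\big[\mathsf d_xI(\eta_t+\eta')\mid\eta_t\big]=\frac{\operatorname{Cov}(I(\eta_t+\eta'),N'\mid\eta_t)}{1-t}\le\frac12\sqrt{\frac{\rho|Q^4|}{1-t}}.$$

Integrating over $t$, we find $\operatorname{Var}_\eta I\le C\varepsilon^{-1}\mathbb E_\eta(I'-I)$. The Efron–Stein inequality $\operatorname{Var}I\le\mathbb E\operatorname{Var}_\eta I+\mathbb E\operatorname{Var}_WI$ now proves (18).

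Consider $n$ successive shifts. If $1-p_n\ge(1-p_0)/2$, then $p_k(1-p_k)\ge p_0(1-p_0)/2$ for every $k\le n$, and we sum (18). Otherwise $p_n-p_0>(1-p_0)/2$. In either case

$$p_n-p_0\ge c\min(n\varepsilon,1)\,p_0(1-p_0).$$

By (17), $\mathbb E(p_n-p_0)\ge c\min(n\varepsilon,1)\,p_{\rm piv}$. Choose $n$ large, and then $\rho_0\geq n^2$. The gain now exceeds the cost (16), which proves (15) and Lemma 1.

To apply the lemma, approximate $[h]_M$ on $U$ by piecewise constant functions on finer and finer grids. For each grid, $\mathcal E[e^{-s[h]_M}]$ becomes a bounded decreasing function of finitely many truncated values. Apply (14) to its level sets, use $[h+K\varepsilon]_M\le[h]_M+K\varepsilon$, and let the mesh tend to zero and then $L\to\infty$. The result is

$$\big|\ln\sigma[e^{-s[f]_M}]-\ln\sigma[e^{-s[g]_M}]\big|\le K\varepsilon s=K\beta,\tag{19}$$

for all $s>0$ and $\rho\ge\rho_0$.

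## 5. Removal of the truncation

Extreme values of the potential occur in isolated islands. When $D\ge2$ the current passes around the insulating islands and dissipates little inside the conducting ones. We now make this quantitative. The sign of $V$ plays no role in this section.

**Lemma 2.** *There is $M_1$ such that, for $s\ge1$, and for $h=g$ or $h=f$ with $\rho\ge1$,*

$$\big|\ln\sigma[e^{-sh}]-\ln\sigma[e^{-s[h]_{M_1}}]\big|\le Ce^{-s}.\tag{20}$$

Put $a_M=e^{-s[h]_M}$ and $\mathcal E_M=\mathcal E[a_M]$. Let $u$ be the minimiser and $\mu$ its energy measure. The function $M\mapsto\mathcal E_M$ is locally Lipschitz. Using $u$ as a trial function at neighbouring values of $M$ gives, for almost every $M$,

$$|\partial_M\mathcal E_M|\le s\,\mu(\{|h|\ge M\}).$$

We shall show that for $M\ge M_1$, with $M_1\ge8$,

$$\mathbb E\,\mu(\{|h|\ge M\})\le Ce^{-sM/8}\,\mathbb E\mathcal E_M+o(L^D),\tag{21}$$

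where the last term is uniform for $M$ in bounded intervals. Divide by $\mathbb E\mathcal E_M\ge e^{-sM}L^D$ and integrate from $M_1$ to $M_2$. Letting $L\to\infty$, and then $M_2\to\infty$ by (B.2), yields (20).

Call a closed cell *bad* if $|h|>M_0$ somewhere in it. By (B.1) this has probability at most $Ce^{-M_0}$, and cells more than $2R$ apart are independent. A path of $N$ touching cells contains $cN$ independent cells, and at most $3^{DN}$ such paths start at a given cell. We can therefore fix $M_0\ge4$ so that a bad path of length $N$ starts at a given cell with probability at most $e^{-N}$.

Set $M_1=2M_0$ and $N=\lceil e^{\theta sM}\rceil$, where $\theta>0$ will depend only on $D$. Let $Q[n]$ be the cube of points within sup distance $n$ of the cell $Q$. Call $Q$ *exceptional* if its cluster of bad cells leaves $Q[N]$, or if $|\nabla h|>N$ somewhere in $Q[N+1]$. By (B.1) this has probability at most $Ce^{-N/2}$. We treat three kinds of cell in turn.

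**Exceptional cells.** Whether $Q$ is exceptional depends only on the noise in $Q[N+1+R]$. Resample that noise, obtaining $\tilde a_M$, $\tilde u$ and $\tilde\mu$. The coefficient changes only in $S=Q[N+1+2R]$, and by a factor at most $e^{2sM}$. Testing the two equations with $u-\tilde u$ gives

$$\int_Ua_M|\nabla(u-\tilde u)|^2\le\int_{S\cap U}\frac{(a_M-\tilde a_M)^2}{a_M}|\nabla\tilde u|^2\le e^{2sM}\tilde\mu(S).$$

Thus $\mu(S)\le4e^{2sM}\tilde\mu(S)$.

The measure $\tilde\mu$ has the law of $\mu$ and is independent of whether $Q$ is exceptional. Summing over $Q$, the mean energy in exceptional cells is at most

$$CN^De^{2sM-N/2}\,\mathbb E\mathcal E_M\le Ce^{-sM}\,\mathbb E\mathcal E_M.$$

**Boundary cells.** Meyers' estimate [19] bounds $L^{-D}\int_U|\nabla u|^p$ for some $p>2$, with constants depending only on $D$ and the contrast. By Hölder's inequality, the cells for which $Q[N+1]\not\subset U$ carry energy $o(L^D)$.

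**The remaining cells.** Only bad cells meet $\{|h|\ge M\}$. Let $Q$ be bad, non-exceptional and not a boundary cell. Its cluster is a compact connected set $\mathcal C\subset Q[N]$, and $|h|\le M_0$ on $\partial\mathcal C$. Put

$$m=\mu(Q[N+1]),\qquad r=\frac1{8sN}.$$

Below, $\Pi$ denotes any factor bounded by $C(sN)^{C_D}$, with $C_D$ depending only on $D$.

On a ball of radius $4r$ centred in $Q[N]$ the coefficient varies by at most a factor $e$. The local boundedness estimate for elliptic equations [20, chapter 8] and Poincaré's inequality give

$$\operatorname{osc}_{B(y,r)}u\le Cr^{1-D/2}\big(m/a_M(y)\big)^{1/2}\qquad(y\in Q[N]).$$

A compact set $S\subset Q[N]$ is covered by $C(N/r)^D$ such balls centred in $S$. The Lebesgue measure of its image under $u$ therefore satisfies

$$|u(S)|\le\Pi\,\big(m/\inf_Sa_M\big)^{1/2}.\tag{22}$$

First consider the conducting part $S_-=Q\cap\{h\le-M\}$. Its image $\mathcal I=u(S_-)$ has measure at most $\Pi e^{-sM/2}m^{1/2}$. Define

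$$\Theta(t)=|\mathcal I\cap(-\infty,t]|,\qquad\chi=\big(1-\operatorname{dist}(\cdot,\mathcal C)/r\big)_+.$$

On the support of $\nabla\chi$ we have $a_M\le e^{1+sM_0}$. Testing the equation for $u$ with $\chi\,\Theta(u)$ gives

$$\mu(S_-)\le\int\chi\,1_{\mathcal I}(u)\,a_M|\nabla u|^2=-\int\Theta(u)\,a_M\nabla u\cdot\nabla\chi\le\Pi\,e^{-s(M-M_0)/2}\,m.$$

Next consider the insulating part $S_+=Q\cap\{h\ge M\}$. Let $\Sigma\subset\partial\mathcal C$ be the boundary of the unbounded component of the complement of $\mathcal C$. Since $\mathcal C$ is connected and $D\ge2$, the set $\Sigma$ is connected, by the unicoherence of $\mathbb R^D$. Hence $u(\Sigma)$ is an interval, and (22) bounds its length by $\Pi e^{sM_0/2}m^{1/2}$. By the maximum principle, the same bound holds for the oscillation of $u$ on $\mathcal C$.

For $y\in S_+$ we have $h>M_0$ throughout $B(y,2r)$, so this ball lies in $\mathcal C$. Caccioppoli's inequality gives

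$$\mu(B(y,r))\le Ce^{-sM}r^{D-2}(\operatorname{osc}_{\mathcal C}u)^2.$$

Covering $S_+$ by such balls, we obtain $\mu(S_+)\le\Pi e^{-s(M-M_0)}m$.

Since $M\ge2M_0$, the two parts together carry energy at most $\Pi e^{-sM/4}\mu(Q[N+1])$. Summing over $Q$ costs a factor $CN^D$. For small $\theta$ we have $\Pi N^D\le Ce^{sM/8}$. This proves (21) and Lemma 2.

The truncated coefficient lies between $e^{-sM_1}$ and $e^{sM_1}$, so Lemma 2 also gives

$$|\ln\sigma_G|\le C(1+s),\qquad|\ln\sigma_S|\le C(1+s)\quad(\rho\ge1).\tag{23}$$

For $s\le1$ these follow instead from the arithmetic and harmonic mean bounds.

## 6. The bound at all densities and temperatures

Take $M=M_1$ in Lemma 1 and enlarge $\rho_0$ so that $\rho_0\ge\max(1,\beta_0^{-2})$. Equations (19) and (20) give

$$|\Psi|\le C\varepsilon s+Ce^{-s}\qquad(\rho\ge\rho_0,\ s\ge1).\tag{24}$$

We remove the last term by matching (24) to the weak disorder expansion. Fix $s\ge1$ and let $\varepsilon_*=\rho_0^{-1/2}s^{-5}$. For $\varepsilon\ge\varepsilon_*$ we have $e^{-s}\le C\varepsilon$, so (24) already gives (7).

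At $\varepsilon=\varepsilon_*$ both (13) and (24) apply, and together they give

$$s^3|\gamma(s)|\le Cs+C\varepsilon_*^{-1}e^{-s}+C\varepsilon_*s^6\le Cs.$$

The coefficient $\gamma(s)$ does not depend on $\varepsilon$. For $\varepsilon<\varepsilon_*$, equation (13) therefore yields

$$|\Psi|\le C\varepsilon s+C\varepsilon^2s^6\le C\beta.$$

Three cases remain.

- If $\rho\ge\rho_0$ and $s\le1$, then $\beta\le\beta_0$, and (8) gives $|\Psi|\le C\beta s^2\le C\beta$.
- If $\rho\le\rho_0$ and $\beta\le\beta_0$, then (8) again suffices.
- If $\rho\le\rho_0$ and $\beta>\beta_0$, then (23) gives $|\ln\sigma_G|\le C\beta$. Because $V$ has one sign, $|\ln\sigma[e^{-\beta\phi}]|$ is nondecreasing in $\rho$. At $\rho_0$ it is $O(\beta)$ by (23). Hence $\ln\sigma_S=\ln\sigma[e^{-\beta\phi}]+\beta\rho\int V=O(\beta)$.

This completes the proof of the theorem.

## 7. The Gaussian and renormalisation group approximations

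We first determine when the scatterers can be replaced by a Gaussian field. Let $\rho\to\infty$, with $\beta$ depending on $\rho$ in any way. Then

$$\frac{\kappa_e}{\kappa_G}\to1\quad\text{if and only if}\quad\rho\beta^3\to0.\tag{25}$$

If $\rho\beta^3\to0$, both $\Gamma$ and $\Psi$ vanish in the limit. For the converse, the integrand of $\Gamma$ has one sign, so $|\Gamma|\ge c\rho\min(\beta^3,\beta^2)$. Along a subsequence with $\rho\beta^3\ge c$, the quantity $|\Gamma|$ stays away from zero and $|\Gamma|/\beta\to\infty$. By (7), $\Psi$ cannot cancel it.

The regime identified in [2] is $\beta=O(\rho^{-1/2})$. Equation (25) enlarges it to the exact range $\beta=o(\rho^{-1/3})$. For the permeability the range is wider still, since $\sigma_S/\sigma_G\to1$ whenever $\beta\to0$, whatever the density. At high temperature, the failure of the Gaussian approximation thus comes entirely from the Boltzmann weight in the denominator of (3).

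We turn to the RG formula. At fixed $\beta$, for any radial, bounded, compactly supported and Riemann integrable $V$, of either or mixed sign,

$$\lim_{\rho\to\infty}\frac1\rho\ln\frac{\kappa_e}\kappa=-\int\big(e^{-\beta V}-1+\beta V\big).\tag{26}$$

For smooth $V$ this follows from (5) and (23). In general, choose smooth radial potentials $V_-\le V\le V_+$ with nearly equal integrals. Monotonicity of $\sigma$ gives $\rho^{-1}\ln\sigma[e^{-\beta\phi}]\to-\beta\int V$, and (3) gives (26). This rate is the one that the critical path argument [7] suggests.

For soft spheres of volume $v$ and height $V_0$, put $q=e^{-\beta V_0}$. The exact rate and the RG rate of [2] are

$$\alpha=v\,(q-1-\ln q),\qquad\alpha_{\rm RG}=v\,\frac{(1-q)^2}{D-1+q}.$$

In two dimensions their difference gives

$$\frac{\kappa_e}{\kappa_{\rm RG}}=\exp\Big(-\rho v\Big[\beta V_0-2\tanh\frac{\beta V_0}2\Big]+o(\rho)\Big).\tag{27}$$

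The bracket has the sign of $V_0$. At high density the RG formula therefore overestimates $\kappa_e$ by an exponentially large factor for every repulsive soft disc, and underestimates it for every attractive one.

In any dimension $D\geq2$, the ratio $\alpha/\alpha_{\rm RG}$ tends to 1 for strongly attractive spheres and to infinity for strongly repulsive ones. This is the same asymmetry as was reported in [2], although the simulations there were at moderate density.

## 8. Conclusion

For smooth scatterers of one sign in $D\ge2$, the diffusion constant equals its Gaussian counterpart multiplied by the explicit factor $e^{-\Gamma}$, up to an error $e^{O(\beta)}$ that does not grow with the density. The reason is that the Boltzmann normalisation samples the tails of the potential, whereas the current is controlled by values within a fixed number of standard deviations of the mean. In the plane this gives the closed formula (10). In higher dimensions it reduces the problem to the one-parameter Gaussian quantity $\sigma_G(s)$, which we have bounded but not computed.

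The proof of (7) uses the smoothness, finite range and fixed sign of $V$. For soft spheres and for potentials of mixed sign we obtain only the leading rate (26), and hard spheres are not covered. It would be interesting to know whether $\Psi$ converges as $\rho\to\infty$ at fixed temperature.

## Appendix A. Gaussian approximation in one cell

Let $\varepsilon\le1$, and let $F$ be a measurable functional with $|F(w)-F(w')|\le\|w-w'\|_\infty+\varepsilon$. We show that

$$|\mathbb EF(f_Q)-\mathbb EF(g_Q)|\le C\varepsilon.\tag{A.1}$$

The method is Lindeberg interpolation with one Poisson integration by parts. Replacing $F$ by $\inf_{w'}\{F(w')+\|w-w'\|_\infty\}$ changes it by at most $\varepsilon$, so we may assume that $F$ is 1-Lipschitz.

Let $(e_j)_{j\ge1}$ be the orthonormal product Legendre polynomials on $Q$, ordered by total degree. They satisfy $\|e_j\|_\infty\le Cj^{1/2}$. Since $V$ is smooth and $e_j$ is orthogonal to all polynomials of lower degree, the functions $w_j=\int_QV_x\,e_j(x)\,dx$ satisfy $\|w_j\|_\infty\le Cj^{-8}$. With $\eta$ the Poisson process, we have

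$$f_Q=\sum_jX_jw_j,\qquad g_Q=\sum_jZ_jw_j,\qquad X_j=\varepsilon\int_Qe_j\,(d\eta-\rho\,dx).$$

The $Z_j$ are independent standard normal variables, and $\mathbb EX_j^2=1$. Both series converge in mean in the sup norm. It therefore suffices to treat a function $F$ of finitely many coordinates, with $|\partial_jF|\le Cj^{-8}$, and to obtain a constant independent of their number.

Put $F_\tau(x)=\mathbb EF(x+\sqrt\tau Z)$. Placing the derivative of largest index on $F$, and the others on the Gaussian density, gives

$$|\partial_{j_1}\cdots\partial_{j_k}F_\tau|\le C\tau^{-(k-1)/2}\,(\max_ij_i)^{-8}\qquad(k\le4).\tag{A.2}$$

Let $X^t$ be defined like $X$, with density $t\rho$ but the same $\varepsilon$. Set $\tau=\varepsilon^2+1-t$ and $H(t)=\mathbb EF_\tau(X^t)$. Then $H(1)$ and $H(0)$ are within $C\varepsilon$ of $\mathbb EF(X)$ and $\mathbb EF(Z)$ respectively.

Writing $e(x)=(e_j(x))_j$, we have

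$$H'=\mathbb E\Big[\varepsilon^{-2}\int_Q\big(F_\tau(X^t+\varepsilon e(x))-F_\tau(X^t)-\varepsilon e(x)\cdot\nabla F_\tau(X^t)\big)dx-\tfrac12\Delta F_\tau(X^t)\Big].$$

The second order terms cancel by orthonormality. By (A.2),

$$H'=\frac\varepsilon6\sum_{i,j,k}\Big(\int_Qe_ie_je_k\Big)\,\mathbb E\,\partial_{ijk}F_\tau(X^t)+O(\varepsilon^2\tau^{-3/2}).$$

Take $i\le j\le k$ and put $G=\partial_{jk}F_\tau$. Mecke's formula gives

$$\mathbb E[X_i^tG(X^t)]=\frac t\varepsilon\int_Qe_i(x)\,\mathbb E\big[G(X^t+\varepsilon e(x))-G(X^t)\big]dx=t\,\mathbb E\,\partial_iG(X^t)+O(\varepsilon k^{-5}\tau^{-3/2}).$$

The remainder is estimated by (A.2) and the bound $\sum_{l,l'}(ll')^{1/2}\max(k,l,l')^{-8}\le Ck^{-5}$. The left side is $O(k^{-8}\tau^{-1/2})$. For $t\ge1/2$ it follows that

$$|\mathbb E\,\partial_{ijk}F_\tau(X^t)|\le Ck^{-5}\big(\tau^{-1/2}+\varepsilon\tau^{-3/2}\big).$$

For $t\le1/2$ the same bound follows directly from (A.2).

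Since $|\int e_ie_je_k|\le Ck^{1/2}$, the triple sum converges, and

$$|H'|\le C(\varepsilon\tau^{-1/2}+\varepsilon^2\tau^{-3/2}).$$

Integrating over $\varepsilon^2\le\tau\le1+\varepsilon^2$ proves (A.1).

## Appendix B. Two properties of the untruncated potential

Let $h=g$, or $h=f$ with $\rho\ge1$. For every unit cell,

$$\mathbb E\exp\|h\|_{C^1(Q)}\le C.\tag{B.1}$$

Indeed, Sobolev embedding bounds the norm by $C\sum_{|\nu|\le D+1}\int_Q|\partial^\nu h|$. By Jensen's inequality it suffices to bound the exponential moments of each $\partial^\nu h(y)$. For $g$ these are Gaussian. For $f$, Campbell's formula gives

$$\ln\mathbb E\,e^{t\partial^\nu f(y)}=\varepsilon^{-2}\int\big(e^{t\varepsilon\partial^\nu V}-1-t\varepsilon\partial^\nu V\big),$$

which for each $t$ is bounded uniformly in $\varepsilon\le1$.

Next, with $a=e^{-sh}$ and $a_M=e^{-s[h]_M}$,

$$\lim_{M\to\infty}\sigma[a_M]=\sigma[a].\tag{B.2}$$

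For each $L$ we have $\sigma[a_M]\le L^{-D}\mathbb E\mathcal E[a_M]$. Dominated convergence, followed by $L\to\infty$, gives $\limsup_M\sigma[a_M]\le\sigma[a]$.

For the converse, uniformly elliptic homogenisation [12] provides stationary curl-free fields $J_M$ with mean $e_1$ and $\mathbb E\,a_M|J_M|^2=\sigma[a_M]$. Take a subsequence realising the lower limit along which $a_M^{1/2}J_M$ converges weakly in $L^2$.

Since $a_M^{-1/2}\to a^{-1/2}$ in every $L^p$ with $p<\infty$, the fields $J_M$ converge weakly in every $L^q$ with $1<q<2$. The limit is a stationary field $J=e_1+\nabla\chi$ with mean $e_1$, and

$$\mathbb E\,a|J|^2\le\liminf_M\sigma[a_M].$$

Normalise $\chi$ to have mean zero on $U$, and take $q$ close to 2. The ergodic theorem and the Rellich embedding give $L^{-1}\chi(L\,\cdot)\to0$ almost surely in $L^p((0,1)^D)$, for some $p>2$.

Now use $x_1+\zeta(x/L)\chi(x)$ as a trial function in (2), where $0\le\zeta\le1$ is smooth and compactly supported in the open unit cube. The term containing $\nabla\zeta$ vanishes in the limit, by Hölder's inequality and the moments of $a$. Convexity then gives, almost surely,

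$$\limsup_{L\to\infty}L^{-D}\mathcal E[a]\le\mathbb E\,a|J|^2+\mathbb Ea\int_{(0,1)^D}(1-\zeta).$$

The variables $L^{-D}\mathcal E[a]\le L^{-D}\int_Ua$ are uniformly integrable. Taking averages and letting $\zeta\to1$ gives $\sigma[a]\le\mathbb E\,a|J|^2$, which proves (B.2).

## References

[1] Dean D S, Drummond I T and Horgan R R 1994 *J. Phys. A* **27** 5135; Deem M W and Chandler D 1994 *J. Stat. Phys.* **76** 911

[2] Dean D S, Drummond I T, Horgan R R and Lefèvre A 2004 Perturbation theory for the effective diffusion constant in a medium of random scatterers, arXiv:cond-mat/0409454

[3] Dean D S, Drummond I T and Horgan R R 2003 Effective diffusion constant in a two dimensional medium of charged point scatterers, arXiv:cond-mat/0311125

[4] Dean D S and Touya C 2008 Self similar renormalization group applied to diffusion in non-Gaussian potentials, arXiv:0804.0487

[5] Duerinckx M and Gloria A 2016 *Arch. Ration. Mech. Anal.* **220** 297; 2022 *C. R. Math.* **360** 909

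[6] Giunti A, Gu C, Mourrat J-C and Nitzschner M 2023 Smoothness of the diffusion coefficients for particle systems in continuous space, *Commun. Contemp. Math.* **25**

[7] Ambegaokar V, Halperin B I and Langer J S 1971 *Phys. Rev. B* **4** 2612

[8] Kozlov S M 1989 Geometric aspects of averaging, *Russian Math. Surveys* **44** 91

[9] Lachièze-Rey R and Muirhead S 2021 Asymptotics for the critical level and a strong invariance principle for high intensity shot noise fields, arXiv:2111.09180

[10] Aizenman M and Grimmett G 1991 *J. Stat. Phys.* **63** 817

[11] Duminil-Copin H, Goswami S, Rodriguez P-F and Severo F 2020 arXiv:2002.07735; Severo F 2021 arXiv:2105.05219

[12] Jikov V V, Kozlov S M and Oleinik O A 1994 *Homogenization of Differential Operators and Integral Functionals* (Springer)

[13] Chiarini A and Deuschel J-D 2014 Invariance principle for symmetric diffusions in a degenerate and unbounded stationary and ergodic random medium, arXiv:1410.4483

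[14] Keller J B 1964 *J. Math. Phys.* **5** 548; Matheron G 1967 *Éléments pour une théorie des milieux poreux* (Masson); Dykhne A M 1971 *Sov. Phys. JETP* **32** 63

[15] Last G and Penrose M 2017 *Lectures on the Poisson Process* (Cambridge University Press)

[16] Pitt L D 1982 *Ann. Probab.* **10** 496

[17] Borell C 1975 *Invent. Math.* **30** 207

[18] Margulis G A 1974 *Probl. Peredachi Inf.* **10** 101; see also Bobkov S G and Götze F 1999 *Probab. Theory Relat. Fields* **114** 245

[19] Meyers N G 1963 *Ann. Scuola Norm. Sup. Pisa* **17** 189

[20] Gilbarg D and Trudinger N S 2001 *Elliptic Partial Differential Equations of Second Order* (Springer)
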